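\documentclass[twoside,final]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\al}{\alpha}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

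\title[Concentration on equilibria and dual cascade for SQG]{Concentration on equilibria and dual cascade for invariant measures of the SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the invariant measures of the Surface Quasi-Geostrophic (SQG) equation that the fluctuation-dissipation method produces for a class of random forces. The torus is rectangular and the dissipation is a high power of the Laplacian. The noise is white in time, is concentrated at large scales, and acts on every Fourier mode except the shear flows in one direction. We prove that every inviscid limit of stationary measures is concentrated on equilibria, namely on the shear flows that are not forced. Their profile is a cosine of explicit amplitude, up to an error that is exponentially small in the order of the dissipation. It follows that the Hamiltonian is transferred to the largest scale, that a positive fraction of the energy input is dissipated anomalously, and that Yaglom's law holds with a non-zero constant. No assumption is made on the stationary solutions.

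\noindent\textbf{Keywords}: Surface Quasi-Geostrophic equation, invariant measures, fluctuation-dissipation method, anomalous dissipation, metastability

\noindent\textbf{MSC}: 35Q35, 35R60, 60H15, 76F55, 37L40
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the structure of invariant measures for the Surface Quasi-Geostrophic (SQG) equation
\begin{equation}\label{sqg}
\theta_t+\bu\cdot\nabla\theta=0,\qquad \bu=(-\partial_y,\partial_x)\Lambda^{-1}\theta,\qquad \Lambda=(-\Delta)^{\frac12}.
\end{equation}
We take stationary measures $(\mu_\al)_{\al>0}$ of the stochastic equation
\begin{equation}\label{sqgs}
d\theta+\bu\cdot\nabla\theta\,dt=-\al\Lambda^{2m}\theta\,dt+\sqrt\al\,d\eta
\end{equation}
and let $\al\to0$. For the forces described below, we show that all limits are concentrated on equilibria of \eqref{sqg}. We also locate these equilibria and compute the energy that is lost in the limit.

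We fix $\kappa\in(1,2)$ and work with functions of zero mean on
\[
\TT=(\RR/2\pi\kappa^{-1}\ZZ)\times(\RR/2\pi\ZZ).
\]
The wave vectors are $\xi=(k,l)\in\kappa\ZZ\times\ZZ$, and the three smallest values of $|\xi|$ are
\[
1<\kappa<\lambda:=\min\{2,\sqrt{1+\kappa^2}\}.
\]
A function of $y$ alone is called \emph{zonal}. It generates a shear flow and is an equilibrium of \eqref{sqg}. The noise is
\[
\eta(t)=\sum_j a_je_jW_j(t),\qquad\text{and we set}\quad A_s=\sum_j|\xi_j|^{2s}a_j^2 .
\]
Here $(e_j)$ is the real trigonometric basis, $\xi_j$ is the wave vector of $e_j$, and $(W_j)$ are independent Brownian motions. We make two assumptions.
\begin{enumerate}[(H1)]
\item $A_2<\infty$, and $a_j=0$ if $e_j$ is zonal. There are $a_*,r>0$ such that $|a_j|\ge a_*|\xi_j|^{-r}$ for all other $j$.
\item $A_0<\lambda A_{-1/2}$.
\end{enumerate}
The ratio $A_0/A_{-1/2}\ge\kappa$ is the mean wave number of the force, so (H2) says that the force acts mostly at large scales. Both conditions hold if $a_j=|\xi_j|^{-r}$ on the non-zonal modes and $r$ is large. They are stable under small relative changes of the coefficients.

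The SQG equation describes the surface temperature of a rotating stratified fluid \cite{Blu}, and it has been studied as a model for the three-dimensional Euler equation since \cite{CMT}. Few smooth solutions are known to be global, see \cite{CCG}. F\"oldes and Sy \cite{FS} applied to it the fluctuation-dissipation method of Kuksin \cite{Ku,KS}. With a dissipation made of the bi-Laplacian and the $4$-Laplacian, they obtained an invariant measure for which almost every datum has a unique global solution. Dissipations of higher order give smoother measures, see \cite{FS2} and, for the Euler equation, \cite{La}. F\"oldes and Sy asked whether the solutions obtained in this way are anything other than equilibria, and they left this open.

The same question had been raised for the Euler equation by Glatt-Holtz, \v Sver\'ak and Vicol \cite{GSV}. They suggested that the enstrophy may escape to infinite frequencies and leave a measure carried by steady flows. The simulations in \cite{BS} and the formal kinetic theory of jets in \cite{BNT} point in the same direction. The known rigorous results concern simpler problems or are conditional. The limit was identified for passive scalars in \cite{BCG}. Condensation bounds for a randomly stirred Galerkin model were proved in \cite{SW}, and non-laminar stationary measures at fixed viscosity were constructed in \cite{LLS}. The flux laws of the dual cascade predicted in \cite{Kr,Blu} were derived in \cite{BCPW} for the Navier--Stokes equations and in \cite{LLW} for SQG, in both cases on large boxes and under an unproved hypothesis of weak anomalous dissipation.

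In our main result, $\|\cdot\|_s$ is the $H^s$ norm and $P_N$ is the projection on the modes with $|\xi|\le N$. Every stationary measure of \eqref{sqgs} satisfies
\begin{equation}\label{balance}
\E_{\mu_\al}\|\theta\|_m^2=\frac{A_0}2,
\end{equation}
so the family $(\mu_\al)$ is tight in $L^2$.

\begin{Thm}\label{thm:main}
Assume {\rm(H1)} and {\rm(H2)}. There are $m_0$ and $C$, depending only on $\kappa$ and $(a_j)$, such that the following holds for all integers $m\ge m_0$. Let $\mu_\al$ be any stationary measures of \eqref{sqgs}, and let $\mu$ be any accumulation point of $(\mu_\al)$ as $\al\to0$.
\begin{enumerate}[(1)]
\item $\mu$ almost every $\theta$ is zonal. In particular, $\mu$ is concentrated on equilibria of \eqref{sqg}.
\item $\mu$ almost every $\theta$ satisfies
\[
\Big|\|P_1\theta\|^2-\frac{A_{-1/2}}2\Big|\le C4^{-m},\qquad |\theta_{(0,n)}|\le C|n|^{2-2m}\quad\text{for } |n|\ge2 .
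\]
\item The balance \eqref{balance} fails in the limit. The defect $\Pi:=\frac12A_0-\E_\mu\|\theta\|_m^2$ is positive, and
\[
\Big|\Pi-\frac{A_0-A_{-1/2}}2\Big|\le C4^{-m}.
\]
\end{enumerate}
\end{Thm}

Thus all the forced modes vanish in the limit. What remains is a jet close to $A_{-1/2}^{1/2}\cos(y-y_0)$, which is fed only by the nonlinearity. We are not aware of an earlier result of this kind for SQG.

Since $\|\bu\|=\|\theta\|$, the number $\Pi$ is a rate of loss of kinetic energy. To interpret it as a flux, note that $\al^{-1/3}\theta(\al^{-1/3}t)$ solves the equation with viscosity $\al^{2/3}$ and with the fixed force $d\eta$. In these units, the energy $\frac12\|\theta\|^2$ and the Hamiltonian $\frac12\|\theta\|_{-1/2}^2$ are injected at the rates $\frac12A_0$ and $\frac12A_{-1/2}$. The flux of energy through the wave number $N$, the flux of the Hamiltonian out of the lowest modes, and the third order structure function are
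\begin{gather*}
\Pi_\al(N)=\frac1\al\E_{\mu_\al}\la\bu\cdot\nabla\theta,P_N\theta\ra,\qquad
\Psi_\al=\frac1\al\E_{\mu_\al}\la\bu\cdot\nabla\theta,\Lambda^{-1}P_1\theta\ra,\\
\mathcal S_\al(\ell)=\frac1{2\pi\al}\E_{\mu_\al}\int_{|\mathbf n|=1}\int_{\TT}|\delta_{\ell\mathbf n}\theta|^2\,\delta_{\ell\mathbf n}\bu\cdot\mathbf n ,
\end{gather*}
where $\delta_\bh\theta=\theta(\cdot+\bh)-\theta$.

\begin{Cor}\label{cor:flux}
In the setting of Theorem \ref{thm:main}, along any sequence for which $\mu_\al\to\mu$,
\[
\lim_{N\to\infty}\lim_{\al\to0}\Pi_\al(N)=\Pi>0,\qquad
\lim_{\ell\to0}\lim_{\al\to0}\frac{\mathcal S_\al(\ell)}{\ell}=-2\Pi,\qquad
\lim_{\al\to0}\Psi_\al=-\frac{A_{-1/2}}2+O(4^{-m}).
\]
\end{Cor}

The balance relations alone cannot give Theorem \ref{thm:main}, because they also hold for the linear equation. We compare instead two exponentially small probabilities, in the spirit of the Freidlin--Wentzell theory \cite{FW}. First, a solution that is polynomially close to a jet stays close to one for a time $\exp(\al^{-0.65})$. This rests on a Lyapunov functional for the linearized equation, which we construct by the positive commutator method \cite{Ka,Mo}. An arctangent multiplier of the kind we use appears for monotone Euler shear flows in \cite{Zi}. For other linear results near the cosine flow, see \cite{LX,WZZ} and, for the dissipative SQG equation, \cite{LZ}.

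Second, from any bounded state the solution reaches such a neighborhood with probability at least $\exp(-\al^{-0.62})$. Here we have no information on the dynamics of \eqref{sqg}, so we change it. By Girsanov's theorem, at this cost one can damp strongly all the relevant non-zonal modes except those with $|\xi|=\kappa$. These last modes cannot keep their energy, because of the instability of Meshalkin and Sinai \cite{MS,FrS}. An argument going back to Fj\o rtoft \cite{Fj} then places the energy in the modes with $|\xi|=1$.

Let us state the limits of the result. It answers the question of \cite{FS} for dissipations of high order and forces satisfying (H1) and (H2). It does not cover the particular dissipation used in \cite{FS}, the square torus, or forces with a zonal component. The number $m_0$ is not explicit, and we do not prove that the limiting profile is unique.

\smallskip

\paragraph{\bfseries Organization of the paper.}
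Section \ref{sec:gwp} collects standard facts on \eqref{sqgs}. The Lyapunov functional is constructed in Section \ref{sec:lin}. We bound the lifetime of a jet in Section \ref{sec:life}, and the probability of reaching one in Section \ref{sec:reach}. Parts (1) and (2) of Theorem \ref{thm:main} are proved in Section \ref{sec:lim}, and part (3) and Corollary \ref{cor:flux} in Section \ref{sec:qual}. Appendix \ref{app:comm} contains commutator estimates and Appendix \ref{app:inst} the construction of an unstable mode.

\subsection{General notations}
\begin{itemize}[label=$\ast$]
\item The Lebesgue measure on $\TT$ is normalized to have mass one, $\theta_\xi$ are the Fourier coefficients, $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2$, and $\|\theta\|_s=\|\Lambda^s\theta\|$.
\item $\bar\theta$ is the average of $\theta$ in $x$, and $w=\theta-\bar\theta$. A function with zero average in $x$ is \emph{non-zonal}.
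\item For non-zonal $w$ we set $|w|_s^2=\sum_{\xi=(k,l)}|k|\,|\xi|^{2s}|w_\xi|^2$. Thus $\|w\|_s\le|w|_s\le\|w\|_{s+1/2}$.
\item The constants $c,C>0$ do not depend on $\al$ or $m$. We write $C_m$ if they may depend on $m$.
\item We always assume $m\ge100\max\{1,r\}$, and that $\al$ is small depending on all other parameters. The symbol $o(1)$ refers to $\al\to0$.
\end{itemize}

\section{Global solutions and stationary measures for the stochastic SQG}\label{sec:gwp}

In this section we record the basic properties of \eqref{sqgs} and of a damped version of it. Let $B(\theta,\varphi)=(-\partial_y,\partial_x)\Lambda^{-1}\theta\cdot\nabla\varphi$. With $p^\perp=(-p_2,p_1)$,
\begin{equation}\label{Bfourier}
B(\theta,\varphi)_\xi=-\sum_{p+q=\xi}\frac{p^\perp\cdot\xi}{|p|}\theta_p\varphi_q,\qquad\text{so}\quad |B(\theta,\varphi)_\xi|\le|\xi|\,\|\theta\|\|\varphi\| .
\end{equation}
Moreover, $\la B(\theta,\theta),\theta\ra=\la B(\theta,\theta),\Lambda^{-1}\theta\ra=0$. Given $\gamma\ge0$ and a projection $P$ on finitely many Fourier modes, consider
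\begin{equation}\label{damped}
d\theta+B(\theta,\theta)dt=-\al(\Lambda^{2m}+\gamma P)\theta\,dt+\sqrt\al\,d\eta .
\end{equation}
The drift is coercive on $H^m$, and it is locally monotone because
\[
|\la B(\theta,\theta)-B(\varphi,\varphi),\theta-\varphi\ra|\le C\|\varphi\|_1\|\theta-\varphi\|\|\theta-\varphi\|_2,\qquad \|B(\theta,\theta)\|\le C\|\theta\|\|\theta\|_2 .
\]
By \cite[Theorem 1.1]{LR}, see also \cite[Theorem 2.1]{FS}, every $\theta(0)\in L^2$ gives a unique adapted solution with paths in $C(\RR_+,L^2)\cap L^2_{loc}(\RR_+,H^m)$. It is a measurable function of the noise, and it defines a Feller, hence strong Markov, process. If $\theta(0)\in H^2$, then the second inequality above, $A_2<\infty$, and the $H^2$ energy estimate show that the paths lie in $C(\RR_+,H^2)\cap L^2_{loc}(\RR_+,H^{m+2})$.

\begin{Lem}\label{lem:mom}
Let $\theta$ solve \eqref{damped} with $\|\theta(0)\|\le R$, and let $L\ge R^4\ge1$. Then, with $C$ depending only on $A_0$,
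\[
\E\|\theta(t)\|^4\le e^{-\al t}R^4+C,\qquad \frac\al L\,\E\int_0^{L/\al}(1+\|\theta\|^2)\big(\|\theta\|_m^2+\gamma\|P\theta\|^2\big)dt\le C .
\]
\end{Lem}

\begin{proof}
Let $I=\|\theta\|_m^2+\gamma\|P\theta\|^2\ge\|\theta\|^2$. By It\^o's formula, the drift of $\|\theta\|^2$ is $\al(A_0-2I)$, and the drift of $\|\theta\|^4$ is at most $\al\|\theta\|^2(6A_0-4I)$. Both bounds follow by integration.
\end{proof}

By Lemma \ref{lem:mom} and the Krylov--Bogoliubov argument, \eqref{sqgs} has a stationary measure. Letting $t\to\infty$ in the first bound shows that every stationary measure satisfies
\begin{equation}\label{fourth}
\E_{\mu_\al}\|\theta\|^4\le C,
\end{equation}
and It\^o's formula then gives \eqref{balance}.

\section{Linear estimates near a jet}\label{sec:lin}

In this section we construct a quadratic form that decreases under the linearization $w_t+\cL_\Theta w=0$ of \eqref{sqg} at a zonal function $\Theta$. Here
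\[
\cL_\Theta w=B(\Theta,w)+B(w,\Theta)=\partial_x(U-V\Lambda^{-1})w,\qquad U=-\Lambda^{-1}\Theta',\quad V=-\Theta' .
\]
The estimate has to be uniform in the wave number $k$ and in the profile, since the profile of the jet is not known exactly.

\begin{Thm}\label{thm:lin}
Given $0<M_0<M_1$, there are $\delta,c,C>0$ with the following property. Let $\Theta$ be smooth and zonal, with $M_0\le\|P_1\Theta\|\le3M_1$ and $\|\Theta-P_1\Theta\|_{20}\le\delta$. Then there is a symmetric bilinear form $Q$ on real non-zonal functions such that
\begin{enumerate}[(1)]
\item $c|w|_0^2\le Q(w,w)\le C|w|_0^2$ and $|Q(v,w)|\le C\min\{|v|_1|w|_{-1},\|v\|\|w\|_1\}$;
\item $Q(\cL_\Theta w,w)\ge c|w|_{-1}^2$;
\item $Q(\Lambda^{2m}w,w)\ge c|w|_m^2-C_m\|\Theta\|_{m+2}|w|_m|w|_{m-1}$.
\end{enumerate}
\end{Thm}

After translating $\Theta$ and multiplying it by a positive constant, we may assume that $U$ and $V$ are both $O(\delta)$ close to $\cos y$ in $H^{19}$. We write $w=\sum_kw_k(y)e^{ikx}$ and fix $k\ge\kappa$. In the next two lemmas, $w$ is a complex function of $y$, and
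\[
D=-i\partial_y,\qquad K=(k^2+D^2)^{-\frac12}.
\]
The linearized equation is $w_t=-ik(U-VK)w$. For a bounded self-adjoint operator $\cA$, its solutions satisfy $\frac d{dt}\la\cA w,w\ra=k\la\cA^\bullet w,w\ra$, where
\begin{equation}\label{bullet}
\cA^\bullet=i[U,\cA]-i(KV\cA-\cA VK)=i[U,\cA]-i[K,V]\cA-iV[K,\cA]-i[V,\cA]K .
\end{equation}
The notation $O(K^j)$ for operators of order $-j$, uniformly in $k$, is defined in Appendix \ref{app:comm}. All commutators below are expanded with Lemma \ref{lem:comm}.

\begin{Lem}\label{lem:large}
There is $k_0$ such that, for small $\delta$ and all $k\ge k_0$, there is a self-adjoint $\cQ_k$ with $\frac14\le\cQ_k\le2$ and $k\la\cQ_k^\bullet w,w\ra\le-c\|Kw\|^2$.
\end{Lem}

\begin{proof}
Let $S=\arctan(D/k)$. The derivatives of the symbols of $S$ and $K$ define the operators $S'=kK^2$ and $K'=-DK^3$, which we regard as having orders $-1$ and $-2$. We have $-K'S=H^2$, where
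\[
H=k^{-1}p(D/k),\qquad p(t)=t\,(t^{-1}\arctan t)^{\frac12}(1+t^2)^{-\frac34},
\]
is self-adjoint and has order $-1$. Set
\[
\cA=\tfrac12(U'S+SU'),\qquad E=k\|KU'w\|^2+\|Hw\|^2 .
\]

\noindent\textbf{Step 1: An uncertainty inequality.} We claim that for large $k$
\begin{equation}\label{uncert}
\|Kw\|^2\le Ck^{\frac12}E .
\end{equation}
Let $X=\|Kw\|$ and $v=S'w$, so that $X^2=\|DK^2w\|^2+\|v\|^2$. Since $|\arctan t|\ge|t|(1+t^2)^{-1/2}$, we have $\|DK^2w\|\le\|Hw\|\le E^{1/2}$, and thus $\|v'\|\le kE^{1/2}$. Since $S'\le K$ and $[U',S']=O(K^2)$, we also have $\|U'v\|\le(E/k)^{1/2}+CX/k$. For small $\delta$ one has $U'^2-UU''\ge\frac12$, and an integration by parts gives
\[
\tfrac12\|v\|^2\le\la(U'^2-UU'')v,v\ra=2\|U'v\|^2+2\re\la Uv',U'v\ra .
\]
Therefore $X^2\le C(k^{1/2}E+XE^{1/2}+X^2/k^2)$, which implies \eqref{uncert}.

\noindent\textbf{Step 2: The commutator.} We have
\[
i[U,\cA]=-\tfrac14(U'^2S'+2U'S'U'+S'U'^2)+O(K^3)=-kU'K^2U'+O(K^3),
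\]
because $[U',[U',S']]=O(K^3)$. Up to $O(K^3)$, the other terms in \eqref{bullet} are
\[
i[K,V]\cA=V'U'K'S,\qquad iV[K,\cA]=VU''K'S,\qquad i[V,\cA]K=-U'V'S'K .
\]
Write $(VU')'=2U'^2-1+g$. The function $g$ vanishes if $U=V=\cos y$, so $|g|\le C\delta$. Using $gH^2=HgH+O(K^3)$, we obtain
\begin{equation}\label{Abullet}
\cA^\bullet=-kU'K^2U'-H(1-g)H+U'\,O(K^2)+O(K^3).
\end{equation}

\noindent\textbf{Step 3: A weighted $L^2$ norm.} Fix a smooth $\chi(y)$ that equals $1$ where $|\cos y|\ge\frac34$ and $0$ where $|\cos y|\le\frac12$. Let $\rho=1+\chi(U-V)/V=1+O(\delta)$. The function $\rho V-U=(1-\chi)(V-U)$ is supported where $|U'|\ge\frac12$. Hence $(\rho V)'$ is the product of $U'$ and a function bounded in $H^{18}$, and
\begin{equation}\label{rhobullet}
\rho^\bullet=-i[K,\rho V]=-(\rho V)'K'+O(K^3)=U'\,O(K^2)+O(K^3).
\end{equation}
Define $\cQ_k=\rho+\frac18\cA$. Since $\|\cA\|\le2$, we have $\frac14\le\cQ_k\le2$. By \eqref{Abullet}, \eqref{rhobullet} and \eqref{uncert},
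\[
\la\cQ_k^\bullet w,w\ra\le-\tfrac1{16}E+C\|KU'w\|\|Kw\|+Ck^{-1}\|Kw\|^2\le-\big(\tfrac1{16}-Ck^{-\frac14}\big)E .
\]
For large $k$, another use of \eqref{uncert} finishes the proof.
\end{proof}

\begin{Lem}\label{lem:small}
If $\delta$ is small, then for $\kappa\le k\le k_0$ there is a self-adjoint $\cQ_k$ with $c\le\cQ_k\le C$ and $k\la\cQ_k^\bullet w,w\ra\le-c\|Kw\|^2$.
\end{Lem}

\begin{proof}
There are finitely many such $k$, so the constants may depend on $k$. Suppose first that $U=V=\cos y$. The symbol $b_l=1-(k^2+l^2)^{-1/2}$ of $1-K$ satisfies $b_l\ge1-\kappa^{-1}>0$, and $(1-K)^\bullet=0$. The Fourier coefficients of $v=(1-K)w$ solve
\[
\dot v_l=-\tfrac{ik}2b_l(v_{l-1}+v_{l+1}).
\]
Fix a smooth, odd, non-decreasing $\phi$ with $\phi(t)=t$ on $[-1,1]$ that is constant on $[2,\infty)$. For a large integer $l_0$, let $s_l=l_0\phi((l+\frac12)/l_0)$ and $q(l)=s_lb_lb_{l+1}$. Define
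\[
\cA=\tfrac1{2i}\big(q(D)e^{-iy}-e^{iy}q(D)\big),\qquad\text{so that}\quad\la\cA w,w\ra=\sum_ls_l\im(\overline{v_l}v_{l+1}).
\]
Differentiating this sum and shifting indices, we get
\begin{align*}
-2\la\cA^\bullet w,w\ra&=\sum_l(s_lb_{l+1}-s_{l-1}b_{l-1})|v_l|^2-\sum_l(s_l-s_{l-1})b_l\re(\overline{v_{l-1}}v_{l+1})\\
&=\frac12\sum_l(s_l-s_{l-1})b_l|v_{l+1}-v_{l-1}|^2+\sum_ld_l|v_l|^2,
\end{align*}
where
\[
d_l=\tfrac12(3s_{l-1}-s_{l-2})(b_{l+1}-b_{l-1})-\tfrac12b_{l+1}(s_{l+1}-3s_l+3s_{l-1}-s_{l-2}).
\]
For $l\ne0$, the difference $b_{l+1}-b_{l-1}$ has the sign of $l$ and modulus at least $cl^{-2}$. If $|l|\le l_0-2$, then $d_l=l(b_{l+1}-b_{l-1})$. If $|l|>l_0-2$, the first term of $d_l$ is at least $cl_0l^{-2}$, while the second is $O(l_0^{-2})$ and vanishes for $|l|>2l_0+2$. We can thus fix $l_0$ so that $d_0=0$ and $d_l\ge cl^{-2}$ for $l\ne0$. The coefficient $v_0$ is controlled through the term $|v_2-v_0|^2$. Hence $\la\cA^\bullet w,w\ra\le-c\|Kw\|^2$, and $\cQ_k=1-K+\varepsilon\cA$ has the required properties for a small $\varepsilon>0$.

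For general $U$ and $V$ we keep the same $\cQ_k$. The derivative of the symbol $q$ has order $-2$, so $[g,\cQ_k]=\|g\|_{H^{10}}O(K^2)$ for every function $g$. Also $[K,\cQ_k]=O(K^2)$. Since \eqref{bullet} is linear in $(U,V)$, the operator $\cQ_k^\bullet$ changes by $\delta\,O(K^2)$. This is absorbed if $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Let $Q(v,w)=\re\sum_{k>0}k\la\cQ_kv_k,w_k\ra$. Part (1) holds because $\cQ_k\ge c$ and $\cQ_k=O(1)$. Part (2) is the content of Lemmas \ref{lem:large} and \ref{lem:small}. Each $\cQ_k$ is a sum of products of a bounded Fourier multiplier and one of the functions $g=1$, $\rho$, $U'$, $e^{\pm iy}$. By Moser's inequality, these satisfy $\|g\|_{H^{m+1}}\le C_m\|\Theta\|_{m+2}$. Hence \eqref{commm} gives
\[
\|[K^{-m},\cQ_k]w_k\|\le C_m\|\Theta\|_{m+2}\|K^{1-m}w_k\|,
\]
and (3) follows by comparing $Q(\Lambda^{2m}w,w)$ with $Q(\Lambda^mw,\Lambda^mw)$.
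\end{proof}

\section{Probabilistic estimates near a jet}\label{sec:life}

In this section we show that a jet survives for an exponentially long time. We fix $M_0,M_1>0$, independent of $m$, such that
\begin{equation}\label{M01}
4M_0^2\le\tfrac12A_{-1/2}\le M_1^2 ,
\end{equation}
and we set
\[
T=\al^{-0.7},\qquad T_*=\exp(\al^{-0.65}),\qquad N=\al^{-\frac1{8m}} .
\]
Our neighborhood of the jets is the closed subset of $L^2$
\[
G=\big\{\theta:\ \|P_1\theta\|\ge2M_0,\quad\|\bar\theta\|_m\le M_1,\quad|w|_0^2\le\al T\big\}.
\]

\begin{Thm}\label{thm:life}
Assume {\rm(H1)} and let $m$ be large. Let $\theta$ solve \eqref{sqgs} with $\theta(0)\in G\cap H^2$. Then, with probability $1-o(1)$ uniformly in $\theta(0)$, for all $t\le T_*$
\begin{gather}
|w(t)|_0^2\le C\al^{0.3},\qquad|\theta_{(0,n)}(t)|\le M_1e^{-\al t}+C|n|^{2-2m}\quad\text{for }1\le|n|\le N,\label{life1}\\
\Big|\|P_1\theta(t)\|^2-e^{-2\al t}\|P_1\theta(0)\|^2-(1-e^{-2\al t})\frac{A_{-1/2}}2\Big|\le C4^{-m}.\label{life2}
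\end{gather}
\end{Thm}

We measure the combined effect of the shear and of the viscosity by $\cD=|w|_{-1}^2+\al|w|_m^2$. A comparison of symbols gives
\begin{equation}\label{interp}
|w|_s^2\le\al^{-\frac{s+1}{m+1}}\cD\qquad\text{for }-1\le s\le m .
\end{equation}
We also use that for integers $n\ne0$
\begin{equation}\label{geom}
\min\{\al T,Tn^{-2m}\}\le T\al^{1-\frac4m}n^{-8}\le\al^{\frac14}n^{-8}.
\end{equation}
The first lemma shows that the norm gained in Theorem \ref{thm:lin} controls the force that $w$ exerts on the jet.

\begin{Lem}\label{lem:mean}
The Fourier coefficients of $Y(t)=\bar\theta(t)-e^{-\al t\Lambda^{2m}}\bar\theta(0)$ satisfy
\[
|Y_n(t)|\le n^2\int_0^te^{-\al n^{2m}(t-s)}|w(s)|_{-1}^2\,ds .
\]
\end{Lem}

\begin{proof}
The noise is non-zonal, so $\bar\theta_t+\al\Lambda^{2m}\bar\theta$ is the average in $x$ of $-\partial_y(w\,\partial_x\Lambda^{-1}w)$. After symmetrization, the coefficient of $w\,\partial_x\Lambda^{-1}w$ at $(0,n)$ is
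\[
\frac i2\sum_{p+q=(0,n)}p_1\Big(\frac1{|p|}-\frac1{|q|}\Big)w_pw_q .
\]
Since $\big||p|-|q|\big|\le|n|$ and $|p_1|=|q_1|$, its modulus is at most $|n|\,|w|_{-1}^2$.
\end{proof}

\begin{Lem}\label{lem:window}
There is $C_1\ge2$ such that the following holds for large $m$. Suppose that $\theta(0)\in H^2$ satisfies
\begin{equation}\label{hyp}
\|P_1\theta\|\ge M_0,\qquad\|P_N\bar\theta\|_m\le3M_1,\qquad\|\bar\theta-P_N\bar\theta\|_3\le\al^{\frac1{10}},\qquad|w|_0^2\le\al T .
\end{equation}
Then, with probability at least $1-e^{-cT}$,
\begin{equation}\label{window}
|w(t)|_0^2+\int_0^t\cD\,ds\le C_1\al T\qquad\text{for all }t\le T .
\end{equation}
\end{Lem}

\begin{proof}
Let $\Theta=P_N\bar\theta(0)$. Since $\|\Theta-P_1\Theta\|_{20}\le3M_12^{20-m}$, Theorem \ref{thm:lin} applies for large $m$. With $z=\bar\theta-\Theta$,
\[
dw+(\cL_\Theta w+F+\al\Lambda^{2m}w)dt=\sqrt\al\,d\eta,
\]
where $F$ is the non-zonal part of $B(z+w,w)+B(w,z)$. We work up to time $T$, or up to the first time at which equality holds in \eqref{window} if that comes earlier.

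Lemma \ref{lem:mean} and the two terms of \eqref{window} give $|Y_n|\le C_1n^2\min\{\al T,Tn^{-2m}\}$. By \eqref{geom} and \eqref{hyp},
\[
\|z\|_3\le\al T\|\Theta\|_{2m+3}+\al^{\frac1{10}}+\|Y\|_3\le3M_1\al TN^{m+3}+\al^{\frac1{10}}+CC_1\al^{\frac14}\le2\al^{\frac1{10}} .
\]
Next, $\|F\|\le C(\|z\|_3+\|w\|_3)\|w\|_1$ and $|w|_1^2\le|w|_0|w|_3$. Hence, by \eqref{interp},
\[
|Q(F,w)|\le C(\|z\|_3+|w|_0)|w|_3^2\le C\al^{\frac1{10}-\frac4m}\cD=o(1)\cD .
\]
Since $\|\Theta\|_{m+2}\le3M_1N^2$, the error in part (3) of Theorem \ref{thm:lin} contributes at most
\[
C_m\al N^2|w|_m|w|_{m-1}\le C_m\al^{\frac1{2m+2}-\frac1{4m}}\cD=o(1)\cD .
\]
It\^o's formula and Theorem \ref{thm:lin} now yield
\[
dQ(w,w)\le(-2c\cD+C\al)dt+d\cM,\qquad d\la\cM\ra=4\al\sum_ja_j^2Q(e_j,w)^2dt\le C\al\cD\,dt,
\]
with $c$ and $C$ independent of $C_1$. By the exponential martingale inequality, with probability at least $1-e^{-cT}$ we have $\cM(t)\le c\int_0^t\cD\,ds+\al T$ for all $t$. On this event the left side of \eqref{window} is at most $C\al T$. We conclude by taking $C_1>C$.
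\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:life}]
Let $t_0=0$. Let $t_{j+1}$ be the first $t\in[t_j+T/2,t_j+T]$ with $|w(t)|_0^2\le\al T$, and $t_{j+1}=t_j+T$ if there is no such time. Let $\zeta$ be the first $t$ such that, for some $j$,
\[
t\in[t_j,t_{j+1}]\qquad\text{and}\qquad|w(t)|_0^2+\int_{t_j}^t\cD\,ds\ge2C_1\al T .
\]
We prove \eqref{life1} and \eqref{life2} for $t\le\min\{\zeta,T_*\}$, check \eqref{hyp} at the times $t_j$ in this range, and deduce that $\zeta>T_*$ with high probability.

\noindent\textbf{Step 1: The non-zonal part.} The first bound in \eqref{life1} holds by the definition of $\zeta$. If $0<t_j\le\zeta$, then by \eqref{interp}
\[
\int_{t_{j-1}}^{t_j}|w|_0^2\,ds\le2C_1\al^{1-\frac1m}T<\tfrac12\al T^2 .
\]
So the condition $|w|_0^2\le\al T$ cannot fail on an interval of length $T/2$, and therefore $|w(t_j)|_0^2\le\al T$.

\noindent\textbf{Step 2: The shape of the jet.} We split the integral in Lemma \ref{lem:mean} over the intervals $[t_j,t_{j+1}]$, which have length at least $T/2$. Summing a geometric series gives $|Y_n|\le Cn^2(\al T+n^{-2m})$. The bound $|w|_{-1}^2\le2C_1\al T$ gives $|Y_n|\le Cn^2Tn^{-2m}$. By \eqref{geom},
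\[
|Y_n|\le Cn^{2-2m}+C\al^{\frac14}n^{-6}.
\]
For $|n|\le N$ we have $\al^{1/4}\le n^{-2m}$, so $|Y_n|\le Cn^{2-2m}$. This proves \eqref{life1} and the bounds
\begin{equation}\label{shape}
\|(P_N-P_1)Y\|_m\le C2^{-m},\qquad\|\bar\theta-P_N\bar\theta\|_3\le M_1N^{3-m}+CN^{6-2m}+C\al^{\frac14}\le\al^{\frac1{10}} .
\end{equation}

\noindent\textbf{Step 3: The amplitude of the jet.} For $\sigma\in\{0,\frac12\}$ let $I_\sigma=\|\theta\|_{m-\sigma}^2-\|\theta\|_{-\sigma}^2\ge0$. It\^o's formula gives
\begin{multline}\label{duh}
\|\theta(t)\|_{-\sigma}^2+2\al\int_0^te^{-2\al(t-s)}I_\sigma\,ds\\
=e^{-2\al t}\|\theta(0)\|_{-\sigma}^2+(1-e^{-2\al t})\frac{A_{-\sigma}}2+\int_0^te^{-2\al(t-s)}d\cM_\sigma .
\end{multline}
Since the noise is non-zonal, $d\la\cM_\sigma\ra\le C\al\cD\,dt$. Before $\zeta$, the integral of $\cD$ over any interval of length $1/\al$ is at most $C$. On such an interval, the stopped martingale therefore oscillates by more than $\al^{1/10}$ with probability at most $2\exp(-c\al^{-0.8})$. We cover $[0,T_*]$ by these intervals and integrate by parts on each of them. Outside an event $\Omega_0$ of probability $o(1)$, the last term in \eqref{duh} is then $O(\al^{1/10})$.

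The case $\sigma=0$ now shows that $\al\int_0^te^{-2\al(t-s)}I_0\,ds\le C$. Moreover,
\[
I_{1/2}\le\|(P_N-P_1)\bar\theta\|_m^2+N^{2m}\|w\|^2+N^{-1}I_0 .
\]
The last two terms contribute $o(1)$ to \eqref{duh}. The first contributes at most $C4^{-m}$, by \eqref{shape} and because
\[
2\al\int_0^\infty\|e^{-\al s\Lambda^{2m}}(1-P_1)\bar\theta(0)\|_m^2\,ds=\|(1-P_1)\bar\theta(0)\|^2\le4^{-m}M_1^2 .
\]
Finally, $0\le\|\theta\|_{-1/2}^2-\|P_1\theta\|^2\le C4^{-m}+o(1)$ by \eqref{shape}. Thus \eqref{duh} with $\sigma=\frac12$ gives \eqref{life2}.

\noindent\textbf{Conclusion.} By \eqref{life2} and \eqref{M01}, $\|P_1\theta\|^2$ stays within $C4^{-m}$ of $[4M_0^2,M_1^2]$. Together with Step 1 and \eqref{shape}, this shows for large $m$ that, outside $\Omega_0$, the conditions \eqref{hyp} hold at every $t_j\le\min\{\zeta,T_*\}$. If in addition $\zeta\le T_*$, then for some $j\le2T_*/T$ the solution started at $t_j$ satisfies \eqref{hyp} but not \eqref{window}. By Lemma \ref{lem:window} and the strong Markov property, this has probability at most $T_*e^{-cT}=o(1)$.
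\end{proof}

\section{Probability of reaching a jet}\label{sec:reach}

In this section we show that $G$ is reached from any bounded state with a probability much larger than $1/T_*$. This is where we use (H2) and the lower bound in (H1).

\begin{Thm}\label{thm:reach}
Assume {\rm(H1)} and {\rm(H2)}. There are $M_0,M_1$, independent of $m$ and satisfying \eqref{M01}, with the following property. For every $R\ge1$ there is $L$ such that, for small $\al$, all solutions of \eqref{sqgs} with $\|\theta(0)\|\le R$ satisfy
\[
\Prb\big(\theta(t)\in G\text{ for some }t\le L/\al\big)\ge\exp(-\al^{-0.62}).
\]
\end{Thm}

We first study the damped equation \eqref{damped}, with
\[
\gamma=\al^{-0.6},\qquad N_1=\al^{-\frac1{3m}},
\]
and with $P$ the projection on the non-zonal modes such that $\kappa<|\xi|\le N_1$. Until the last step of the proof, $\theta$ solves \eqref{damped} with $\|\theta(0)\|\le R$, and all estimates are uniform in $\theta(0)$. We decompose
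\[
\theta=\bar\theta+f+h,
\]
where $f$ contains the two modes $\xi=(\pm\kappa,0)$. Let $L=C_0R^4$, with $C_0\ge1$ to be fixed below. We write $\bP$ and $\bE$ for the probability and the expectation when the time is also chosen at random, uniformly in $[0,L/\al]$. Since $\|h\|^2\le\|P\theta\|^2+\al^{2/3}\|\theta\|_m^2$, Lemma \ref{lem:mom} gives
\begin{equation}\label{hsmall}
\bE(1+\|\theta\|^2)\|\theta\|_m^2\le C,\qquad\bE(1+\|\theta\|^2)\|h\|^2\le C\al^{0.6},
\end{equation}
with $C$ independent of $R$. The interaction of $f$ with $\bar\theta$ produces $h$, so these two parts cannot both be large.

\begin{Lem}\label{lem:product}
The quantity $\varrho=\|h\|^2+\|f\|^2\|\bar\theta\|^2$ satisfies $\bE\varrho\le\al^{0.58}$.
\end{Lem}

\begin{proof}
Fix $1\le|n|\le N_1$, and let $X=\theta_{(\kappa,0)}\theta_{(0,n)}$ and $Z=\theta_{(\kappa,n)}$. By \eqref{Bfourier}, the coefficients of $-B(\bar\theta+f,\bar\theta+f)$ at $(\kappa,0)$ and $(0,n)$ vanish. Its coefficient at $(\kappa,n)$ is $\beta_nX$, where
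\[
\beta_n=n-\kappa\operatorname{sign}n,\qquad|\beta_n|\ge\min\{\kappa-1,2-\kappa\}>0 .
\]
The terms containing $h$ contribute $O(|n|\|\theta\|\|h\|)$ to each of these three coefficients. The linear damping rates of the three modes are at most $C_m\al^{1/3}\le1$. The modes are driven by independent noises, or by none, so there is no It\^o correction, and the drift of $\re(\overline XZ)$ is
\[
\beta_n|X|^2+O\big(|n|(1+\|\theta\|)\|h\||X|\big)+O\big(|n|\|\theta\|^2\|h\|^2\big).
\]
Its $\bE$-average is $O(\al)$, because $\E|XZ|\le\E\|\theta\|^3\le CL$. By Young's inequality and \eqref{hsmall}, $\bE|X|^2\le Cn^2\al^{0.6}$. We sum over $n$ and use \eqref{hsmall} for the modes with $|n|>N_1$. This gives
\[
\bE\|f\|^2\|\bar\theta\|^2\le CN_1^3\al^{0.6}+C\al^{\frac23}\le C\al^{0.59}.\qedhere
\]
\end{proof}

Next we exclude that $f$ is the large part. The solution would then be very close to an unstable equilibrium, and the noise would drive it away.

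\begin{Lem}\label{lem:f}
We have $\bE\|f\|^2=o(1)$.
\end{Lem}

\begin{proof}
Since $\bE\|\theta\|^4\le C$, it suffices to show for each $\varepsilon\in(0,1)$ that the set $\mathcal E$ of pairs $(\omega,t_0)$ with $\varepsilon\le\|f(t_0)\|\le\varepsilon^{-1}$ satisfies $\bP(\mathcal E)=o(1)$. The constants in this proof may depend on $\varepsilon$. Let $\tau=\al^{-0.01}$. By Lemma \ref{lem:product} and the inequalities of Markov and Doob, outside a set of $\bP$-measure $o(1)$ we have
\[
\int_{t_0}^{t_0+\tau}\varrho\,dt\le\al^{0.55},\qquad\sup_{s\le\tau}\|\eta(t_0+s)-\eta(t_0)\|\le\tau .
\]
Consider a point of $\mathcal E$ with these properties, and let $f_0=f(t_0)$ and $v=\theta-f$. As long as $\|f\|\ge\varepsilon/2$, we have $\|v\|^2\le C\varrho$. By \eqref{Bfourier}, only $B(v,v)$ contributes to the nonlinear term in the equation for $f$. A continuity argument then gives
\begin{equation}\label{frozen}
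\sup_{[t_0,t_0+\tau]}\|f-f_0\|\le\al^{0.4},\qquad\int_{t_0}^{t_0+\tau}\|v\|^2dt\le C\al^{0.55}.
\end{equation}

Let $\varphi$ and $\sigma=\sigma_0\|f_0\|$ be given by Lemma \ref{lem:inst} for $f_0$. Set $z(s)=\la v(t_0+s),\varphi\ra=\la\theta(t_0+s),\varphi\ra$ and $\beta(s)=\la\eta(t_0+s)-\eta(t_0),\varphi\ra$. Since $B(f,f)=0$, $\al\gamma=\al^{0.4}$, and $\varphi$ is smooth,
\[
dz=(\sigma z+g)ds+\sqrt\al\,d\beta,\qquad|g|\le C(\|v\|^2+\al^{0.4}\|v\|).
\]
By \eqref{frozen}, $\int_0^\tau|g|\,ds\le C\al^{0.55}$, and there is $s_1\in[\tau/2,\tau]$ with $|z(s_1)|\le1$. The variation of constants formula gives
\[
\Big|\al^{-\frac12}z(0)+\int_0^{s_1}e^{-\sigma s}d\beta\Big|\le C\al^{0.05}+\al^{-\frac12}e^{-\sigma\tau/2}.
\]
Also, $\sup_{s'\ge\tau/2}|\int_{s'}^\infty e^{-\sigma s}d\beta|$ tends to zero in probability on $\mathcal E$. Hence so does
\[
\al^{-\frac12}z(0)+\int_0^\infty e^{-\sigma s}d\beta .
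\]
However, given the past up to time $t_0$, this variable is Gaussian with variance $(2\sigma)^{-1}\sum_ja_j^2\la e_j,\varphi\ra^2$. On $\mathcal E$ this variance is bounded below, by (H1) and because $\varphi$ is a translate of a fixed function that is not zonal. Therefore $\bP(\mathcal E)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reach}]
\textbf{Step 1: The lowest modes are excited.} Let $d=\lambda A_{-1/2}-A_0$. By (H2) and $A_0\ge\kappa A_{-1/2}$, we have $0<d\le A_{-1/2}$. The nonlinearity conserves
\[
J=\lambda\|\theta\|_{-1/2}^2-\|\theta\|^2=\sum_\xi\Big(\frac\lambda{|\xi|}-1\Big)|\theta_\xi|^2,\qquad|J|\le\|\theta\|^2 .
\]
The weights are non-positive unless $|\xi|\in\{1,\kappa\}$, so any damping of the other modes increases $J$. The drift of $J$ is therefore at least $\al(d-2\|P_1\theta\|^2-2\kappa^{2m}\|f\|^2)$. By Lemmas \ref{lem:mom} and \ref{lem:f},
\[
2\bE\|P_1\theta\|^2\ge d-o(1)-\frac{CR^2}L\ge\frac d2,
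\]
if $C_0$ is fixed large enough.

\noindent\textbf{Step 2: The damped solution enters $G$.} Since $\bE\|\theta\|^4\le C$, the Paley--Zygmund inequality gives $\bP(\|P_1\theta\|^2\ge d/8)\ge3p$, where $p>0$ does not depend on $m$ or $R$. Let $M_0^2=d/32$. By \eqref{hsmall}, we can choose $M_1$, also independent of $m$ and $R$, so that \eqref{M01} holds and $\bP(\|\theta\|_m>M_1)\le p$. By Lemma \ref{lem:product}, $\bP(\varrho>\al^{1/2})\le p$. Hence, with $\bP$-probability at least $p$,
\[
\|P_1\theta\|\ge2M_0,\qquad\|\theta\|_m\le M_1,\qquad\|w\|^2=\|f\|^2+\|h\|^2\le C\al^{\frac12}.
\]
In that case $|w|_0^2\le\|w\|^{2-1/m}\|w\|_m^{1/m}\le\al^{0.3}$, so $\theta\in G$. Thus there is a deterministic $t_*\le L/\al$ with $\Prb(\theta(t_*)\in G)\ge p$.

\noindent\textbf{Step 3: Removing the damping.} The damped solution solves \eqref{sqgs} with $W_j$ replaced by $W_j-\int_0^tu_j\,ds$. Here $u_j=\sqrt\al\,\gamma a_j^{-1}\la\theta,e_j\ra$ for $e_j$ in the range of $P$, and $u_j=0$ otherwise. Let $\nu$ and $\nu_0$ be the laws on $[0,L/\al]$ of the shifted and the original Brownian motions. By Girsanov's theorem, the relative entropy is at most half the mean square norm of the adapted drift, see \cite[Proposition 1]{Le}. By (H1) and \eqref{hsmall},
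\[
\operatorname{Ent}(\nu|\nu_0)\le\frac12\E\int_0^{L/\al}\sum_ju_j^2\,dt\le CL\gamma^2N_1^{2r}\,\bE\|h\|^2\le CL\al^{-0.6-\frac{2r}{3m}}\le\al^{-0.61}.
\]
For every measurable set $E$ one has $\nu(E)\log(1/\nu_0(E))\le\operatorname{Ent}(\nu|\nu_0)+\log2$. We apply this to the set of noise paths for which the solution of \eqref{sqgs} is in $G$ at time $t_*$. Then $\nu(E)\ge p$, and so $\nu_0(E)\ge\exp(-\al^{-0.62})$.
\end{proof}

\section{Inviscid limit}\label{sec:lim}

We now combine Theorems \ref{thm:life} and \ref{thm:reach}, with $M_0$ and $M_1$ given by the latter.

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (1) and (2)]
Let $\theta$ be a stationary solution of \eqref{sqgs} with law $\mu_\al$. By \eqref{balance} and Section \ref{sec:gwp}, its paths are continuous in $H^2$. Let $\tau_G$ be the first time at which it belongs to $G$. Fix $R\ge1$, take $L$ from Theorem \ref{thm:reach}, and set $s_j=jL/\al$ and $q=\exp(-\al^{-0.62})$. For $j<n$, the Markov property and \eqref{balance} give
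\[
\Prb(s_j<\tau_G\le s_{j+1})\ge q\,\Prb(\tau_G>s_j,\ \|\theta(s_j)\|\le R)\ge q\Big(\Prb(\tau_G>s_n)-\frac{A_0}{2R^2}\Big).
\]
The events on the left are disjoint. We sum over $j<n=\lfloor\al T_*/(2L)\rfloor$ and obtain
\[
\Prb(\tau_G>T_*/2)\le\frac1{nq}+\frac{A_0}{2R^2}.
\]
Since $nq\to\infty$ and $R$ is arbitrary, $\Prb(\tau_G>T_*/2)=o(1)$.

We apply Theorem \ref{thm:life} to the solution restarted at $\tau_G$, and evaluate it at the deterministic time $T_*$. With probability $1-o(1)$, the elapsed time $t$ lies in $[T_*/2,T_*]$, and then $e^{-\al t}=o(1)$. Since $\theta(T_*)$ has law $\mu_\al$, the bounds
\[
\|w\|^2\le C\al^{0.3},\qquad\Big|\|P_1\theta\|^2-\frac{A_{-1/2}}2\Big|\le C4^{-m}+o(1),\qquad|\theta_{(0,n)}|\le C|n|^{2-2m}+o(1)
\]
hold for all $1\le|n|\le\al^{-1/(8m)}$ on a set of $\mu_\al$-measure $1-o(1)$. These conditions are closed in $L^2$, so the Portmanteau theorem gives (1) and (2).
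\end{proof}

\section{Qualitative properties}\label{sec:qual}

In this section we compute the anomalous dissipation and the fluxes.

\begin{proof}[Proof of Theorem \ref{thm:main}, part (3)]
By parts (1) and (2), $\mu$ almost surely
\[
\|\theta\|_m^2=\|P_1\theta\|^2+O\Big(\sum_{n\ge2}n^{4-2m}\Big)=\frac{A_{-1/2}}2+O(4^{-m}).
\]
This gives the estimate on $\Pi$. Since $A_0-A_{-1/2}\ge(1-\kappa^{-1})A_0>0$, we have $\Pi>0$ for large $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flux}]
By \eqref{fourth}, $\E_{\mu_\al}|\theta_\xi|^2\to\E_\mu|\theta_\xi|^2$ for every $\xi$. It\^o's formula for $\|P_N\theta\|^2$ and stationarity give
\[
\Pi_\al(N)=\frac12\sum_{|\xi_j|\le N}a_j^2-\E_{\mu_\al}\|P_N\theta\|_m^2,\qquad\Psi_\al=-\E_{\mu_\al}\|P_1\theta\|^2 .
\]
The first and the last limit follow.

For the second limit we use the K\'arm\'an--Howarth--Monin relation, as in \cite{BCPW,LLW}. Consider the function $\int\theta\,\theta(\cdot+\bh)=\sum_\xi|\theta_\xi|^2\cos(\xi\cdot\bh)$. Since $\bu$ is divergence free, the nonlinearity contributes to its drift the term
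\[
-\operatorname{div}_\bh\int\theta\,\theta(\cdot+\bh)\,\delta_\bh\bu=\frac12\operatorname{div}_\bh\int|\delta_\bh\theta|^2\delta_\bh\bu .
\]
By stationarity,
\[
\frac1{2\al}\operatorname{div}_\bh\E_{\mu_\al}\int|\delta_\bh\theta|^2\delta_\bh\bu=2\sum_\xi|\xi|^{2m}\E_{\mu_\al}|\theta_\xi|^2\cos(\xi\cdot\bh)-\sum_ja_j^2\cos(\xi_j\cdot\bh).
\]
The average of $\cos(\xi\cdot\bh)$ over $|\bh|\le\ell$ is $\Phi(\ell|\xi|)$, where $\Phi$ is continuous, $\Phi(0)=1$, and $\Phi$ vanishes at infinity. Averaging over this disc and using the divergence theorem, we get
\[
\frac{\mathcal S_\al(\ell)}\ell=2\sum_\xi|\xi|^{2m}\E_{\mu_\al}|\theta_\xi|^2\,\Phi(\ell|\xi|)-\sum_ja_j^2\,\Phi(\ell|\xi_j|).
\]
By \eqref{balance} and the decay of $\Phi$, we may pass to the limit $\al\to0$ term by term. Letting then $\ell\to0$ gives $2\E_\mu\|\theta\|_m^2-A_0=-2\Pi$.
\end{proof}

\appendix

\section{Commutator estimates}\label{app:comm}

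We give here the symbolic calculus used in Section \ref{sec:lin}. Let $k\ge1$, $\la l\ra=(k^2+l^2)^{1/2}$ and $K=\la D\ra^{-1}$. For $j\in\{0,1,2,3\}$, an operator $\mathcal R$ on the circle is $O(K^j)$ if
\[
\|K^{-s-j}\mathcal Rw\|\le C\|K^{-s}w\|\qquad\text{for }-3\le s\le3-j,
\]
with $C$ independent of $k$. For $j>3$, we let $O(K^j)$ mean $O(K^3)$. These orders add under composition. The quadratic forms of $O(K^2)$ and $O(K^3)$ are bounded by $C\|Kw\|^2$ and $Ck^{-1}\|Kw\|^2$, respectively. A symbol $p$ has order $-j$ if $|p^{(i)}(l)|\le C_i\la l\ra^{-j-i}$ for all $l\in\RR$ and $i\ge0$. In that case $p(D)=O(K^j)$.

\begin{Lem}\label{lem:comm}
Let $p$ have order $-j\le0$ and let $g\in H^{10}$. Then multiplication by $g$ is $O(1)$, and
\begin{gather*}
i[p(D),g]=O(K^{j+1}),\qquad i[p(D),g]=g'p'(D)+O(K^{j+2}),\\
i[p(D),g]=\tfrac12\big(g'p'(D)+p'(D)g'\big)+O(K^{j+3}),
\end{gather*}
with constants proportional to $\|g\|_{H^{10}}$. Moreover,
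\begin{equation}\label{commm}
\|[K^{-m},g]w\|\le C_m\|g\|_{H^{m+1}}\|K^{1-m}w\| .
\end{equation}
\end{Lem}

\begin{proof}
With $n=l-l'$, the matrix of $i[p(D),g]$ has the entries $ig_n(p(l)-p(l'))$. We use the mean value theorem, Taylor's formula, and the trapezoidal rule, respectively. In each case, the entries of the remainder are at most $C|n|^3|g_n|\max_t\la t\ra^{-J}$, where $t$ lies between $l$ and $l'$, and $J\le3$ is the claimed power of $K$. For such $t$, the ratios $\la t\ra/\la l\ra$ and $\la t\ra/\la l'\ra$ lie between $(1+|n|)^{-1}$ and $1+|n|$. After multiplication by $\la l\ra^{s+J}\la l'\ra^{-s}$, the entries are thus at most $C(1+|n|)^9|g_n|$. This sequence is summable, and Young's inequality applies. The same argument treats multiplication by $g$. It also gives \eqref{commm}, since $|\la l\ra^m-\la l'\ra^m|\le m(1+|n|)^m\la l'\ra^{m-1}$.
\end{proof}

\section{An unstable mode}\label{app:inst}

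We need the instability of the modes with $|\xi|=\kappa$ in adjoint form. The proof is the continued fraction argument of Meshalkin and Sinai \cite{MS}, which was adapted to SQG in \cite{FrS}.

\begin{Lem}\label{lem:inst}
There are $\sigma_0>0$ and a smooth real function $\varphi_*$, which is not zonal and has only modes with $|l|=1$, such that the following holds. For every $f\ne0$ in the span of $\cos\kappa x$ and $\sin\kappa x$, a translate $\varphi$ of $\varphi_*$, depending continuously on $f$, satisfies
\[
\la B(f,v)+B(v,f),\varphi\ra=-\sigma_0\|f\|\la v,\varphi\ra\qquad\text{for all }v\in L^2 .
\]
\end{Lem}

\begin{proof}
By translation and scaling, we may assume that $f'=2\cos\kappa x$. We have $B(f,v)+B(v,f)=f'\partial_y(\kappa^{-1}-\Lambda^{-1})v$, so we look for $\sigma>0$ and $\varphi$ with $(\kappa^{-1}-\Lambda^{-1})(f'\partial_y\varphi)=\sigma\varphi$. We take
\[
\varphi=\re\Big(e^{iy}\sum_{n\in\ZZ}i^{|n|}p_{|n|}e^{in\kappa x}\Big),\qquad p_0=1 .
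\]
Let $\gamma_n=\kappa^{-1}-(1+\kappa^2n^2)^{-1/2}$, so that $\gamma_0<0$ and $0<\gamma_n<1$ for $n\ge1$. It suffices to solve
\[
\sigma p_n=\gamma_n(p_{n-1}-p_{n+1})\quad\text{for }n\ge1,\qquad\sigma=2|\gamma_0|p_1 .
\]
Let $d_n=\sigma/\gamma_n\ge\sigma$, and define $q_n=1/(d_n+q_{n+1})$ as an infinite continued fraction. It converges locally uniformly in $\sigma>0$. Then $p_n=q_1\cdots q_n>0$ solves the equations with $n\ge1$. It decays exponentially, since $q_{n+1}\le\sigma^{-1}$ implies $q_nq_{n+1}\le(1+\sigma^2)^{-1}$.

It remains to solve $2|\gamma_0|q_1/\sigma=1$. The left side is continuous and tends to $0$ as $\sigma\to\infty$. The even convergents are lower bounds for $q_1$. For each fixed $j$ they give, as $\sigma\to0$,
\[
q_1\ge d_2+d_4+\dots+d_{2j}-O(\sigma^3)\ge j\sigma-O(\sigma^3).
\]
Hence $q_1/\sigma\to\infty$ as $\sigma\to0$, and a solution exists.
\end{proof}

\end{document}
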